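\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\Arg}{\operatorname{Arg}}
\newcommand{\sa}{\mathrm{sa}}

\title[Limits of products of four positive elements]{C*-algebras where every element is a limit of products of four positive elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Robert characterized the unital C*-algebras in which the products of positive elements are dense. We show that four factors suffice when such an algebra has real rank zero or strict comparison of full elements by traces, and that three never do. We also extend the characterization to nonunital algebras, describe the closure of the products of positive elements in every C*-algebra of stable rank one, and construct a simple monotracial AH algebra of nonzero real rank in which these products are dense.
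\end{abstract}

\maketitle

Given a C*-algebra $A$, write $P_k(A)$ for the set of products of $k$ positive elements of $A$, and put $P(A)=\bigcup_k P_k(A)$. Following Murphy and Phillips \cite{mur-phil}, a unital $A$ has the approximate positive factorization property (APFP) if $P(A)$ is dense in $A$. Robert proved in \cite[Theorem 1]{robert} that this happens exactly when $A$ has no nonzero finite dimensional representations, has stable rank one, satisfies $K_1(A)=0$, and the pairing map $\rho_A\colon K_0(A)\to \Aff(T(A))$ has dense range. His theorem gives no bound on the number of factors. Bounds are known in special cases: a matrix of positive determinant is a product of five positive matrices (Ballantine \cite{ballantine}), and of four if it is not a scalar (Sourour \cite{sourour}), and Quinn \cite{quinn} obtained the density of $P_4(A)$ for a class containing the AF algebras with the APFP. See \cite{klmr} for operators on Hilbert space. Our first theorem gives the optimal number of factors for two large classes.

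\begin{theorem}\label{four}
Suppose that $A$ is a nonzero unital C*-algebra that has either real rank zero or strict comparison of full elements by traces. Then these conditions are equivalent:
\begin{enumerate}[(i)]
\item $P_4(A)$ is dense in $A$.
\item $P(A)$ is dense in $A$.
\item $A$ has stable rank one, $K_1(A)=0$, and $\rho_A$ has dense range.
\end{enumerate}
On the other hand, $P_3(A)$ is not dense in any nonzero unital C*-algebra $A$.
\end{theorem}

We explain the terms used here. As usual, $T(A)$ is the space of tracial states, $\Aff(T(A))$ is the space of continuous real affine functions on it, and $\rho_A([p]-[q])(\tau)=\tau(p)-\tau(q)$. A representation of dimension $n$ gives a trace at which $\rho_A(K_0(A))$ takes values in $\frac1n\mathbb Z$. Hence (iii) excludes finite dimensional representations, and it is equivalent to Robert's list of conditions.

An element is full if it lies in no proper closed two-sided ideal. Let $\precsim$ denote Cuntz subequivalence, and let $d_\tau(a)=\lim_n\tau(a^{1/n})$. We say that $A$ has \emph{strict comparison of full elements by traces} if $a\precsim b$ whenever $a,b$ are positive matrices over $A$, $b$ is full, and $d_\tau(a)<d_\tau(b)$ for all $\tau\in T(A)$. Unital exact $\mathcal Z$-stable C*-algebras, simple or not, have this property \cite{rordamZ,haagerup}. They can have the APFP without having real rank zero: tensor with $\mathcal Z$ a unital extension of the CAR algebra by $C([0,1])\otimes\mathcal K$.

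The real rank zero case of Theorem \ref{four} needs no simplicity, nuclearity or comparison. It covers the $\mathrm{II}_1$ factors, and all the algebras in \cite[Question 4.12]{mur-phil}, the question answered in \cite{robert}.

Our second theorem deals with the nonunital case, which is left open in \cite{robert}. A nonunital $A$ has the APFP if the products of positive elements of $1+A\subseteq\widetilde A$ are dense in $1+A$ \cite{mur-phil}. One may ask instead that $P(A)$ be dense in $A$. Let $T_{\le1}(A)$ be the set of positive traces of norm at most one, and let $\Aff_0(T_{\le1}(A))$ be the space of continuous real affine functions on it that vanish at $0$.

\begin{theorem}\label{nonunital}
The following hold for a nonunital C*-algebra $A$.
\begin{enumerate}[(a)]
\item $A$ has the APFP if and only if it has stable rank one, $K_1(A)=0$, and the pairing map $\rho_A\colon K_0(A)\to\Aff_0(T_{\le1}(A))$ has dense range.
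\item If $A$ has stable rank one, then $P(A)$ is dense in $A$ if and only if every unital quotient of $A$ has the APFP.
\end{enumerate}
\end{theorem}

In particular, $P(A)$ is dense in every nonunital simple C*-algebra of stable rank one, whatever its K-theory and traces.

We derive (b) from a description of $\overline{P(A)}$. For unital $A$, let $U_0(A)$ be the identity component of the unitary group, and $DU_0(A)$ its commutator subgroup. By \cite[Theorem 2]{robert}, an invertible $x$ satisfies
\begin{equation}\label{invertibles}
x\in\overline{P(A)}\iff x|x|^{-1}\in\overline{DU_0(A)}.
\end{equation}
In stable rank one, the only obstructions for an arbitrary element are those given by \eqref{invertibles} in quotients.

\begin{theorem}\label{closure}
Suppose that $A$ has stable rank one, and let $x\in A$. Then $x\in\overline{P(A)}$ if and only if $\dot x|\dot x|^{-1}\in\overline{DU_0(B)}$ for every nonzero unital quotient $B$ of $A$ in which the image $\dot x$ of $x$ is invertible.
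\end{theorem}

Murphy and Phillips showed that a simple unital AH algebra with slow dimension growth and the APFP has real rank zero. Their examples with the APFP and nonzero real rank are not simple. Our last theorem shows that slow dimension growth cannot be omitted, and that the hypotheses of Theorem \ref{four} do not follow from the APFP.

\begin{theorem}\label{example}
There is a simple unital AH algebra with a unique tracial state that has the APFP (and so stable rank one), but has neither real rank zero nor strict comparison.
\end{theorem}

We will freely use the following standard facts. Stable rank one passes to hereditary subalgebras and quotients, and it implies cancellation of projections. It also implies that $K_1(A)$ is the group of connected components of the unitary group (of the unitaries in $1+A$, if $A$ is nonunital) \cite[Theorem 2.10]{rieffel}. The inclusion of a full hereditary subalgebra induces an isomorphism on $K_1$.

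\section{Proof of Theorem \ref{four}}

The proof has two parts. We first show that the number of factors is halved on passing from a suitable corner to the whole algebra. We then show that sixteen factors suffice in a class of algebras that is closed under taking full corners. The first part uses triangular factorizations in the manner of Sourour \cite{sourour}; see \cite{vas-whe} for rings of stable rank one. All algebras in this section are unital.

Let $S_k(A)$ be the set of products of $2k$ invertible positive elements. It is dense in $P_{2k}(A)$. The identities
\[
ab=a^{1/2}(a^{1/2}ba^{1/2})a^{-1/2},\qquad zcz^{-1}=(zcz^*)(zz^*)^{-1}
\]
show that $S_1(A)$ consists of the elements similar to an invertible positive element. Hence $S_k(A)$ and $\overline{P_{2k}(A)}$ are invariant under similarity.

\begin{lemma}\label{triangular}
Let $e\in A$ be a projection, $f=1-e$, $l\in fAe$ and $r\in eAf$. Then $1+l$ and $1+r$ lie in $\overline{P_2(A)}$. If $k\ge2$, $a\in \overline{P_{2k}(eAe)}$ and $s\in\overline{P_{2k}(fAf)}$, then
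\[
(1+l)(a+s)(1+r)\in\overline{P_{2k}(A)}.
\]
\end{lemma}

\begin{proof}
By the Sylvester--Rosenblum theorem, a triangular $2\times2$ matrix whose diagonal entries have disjoint spectra is similar to its diagonal part. Thus $1+\varepsilon e+l$ and $1+\varepsilon e+r$ lie in $S_1(A)$ for $\varepsilon>0$, which proves the first claim.

For the second, we may assume that $a=a_1\cdots a_k$ and $s=s_1\cdots s_k$, with $a_i\in S_1(eAe)$ and $s_i\in S_1(fAf)$. Replace $a_1$ by $\lambda a_1$ and $a_k$ by $\lambda^{-1}a_k$. For large $\lambda>0$, the spectra of $a_i$ and $s_i$ are then disjoint for $i=1$ and $i=k$. So $(1+l)(a_1+s_1)$ and $(a_k+s_k)(1+r)$ lie in $S_1(A)$, as do the remaining factors $a_i+s_i$.
\end{proof}

\begin{lemma}\label{pivot}
Suppose that $A$ has stable rank one, and that $g$ is a projection with $g\precsim f:=1-g$. Then the elements similar to one of the form
\[
(1+l)(g+y)(1+r),\qquad l\in fAg,\quad y\in fAf,\quad r\in gAf,
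\]
are dense in $A$.
\end{lemma}

\begin{proof}
Let $x\in A$, and choose $v$ with $v^*v=g$ and $vv^*\le f$. After adding to $x$ a small element of $vAg$, we may assume that $v^*xg$ is invertible in $gAg$. Put
\[
m=(g-gxg)(v^*xg)^{-1}v^*\in gAf,\qquad x'=(1+m)x(1+m)^{-1}.
\]
Then $gx'g=gxg+mxg=g$. So $x'$ has the stated form, with $l=fx'g$, $r=gx'f$ and $y=fx'f-lr$.
\end{proof}

\begin{lemma}\label{halving}
Suppose that $A$ has stable rank one, and that $1=e_1+e_2+g$, where the summands are projections with $e_1\sim e_2$ and $g\precsim e_1$. Put $B=e_1Ae_1$, and let $k\ge2$. If $P_{4k}(B)$ is dense in $B$, then $P_{2k}(A)$ is dense in $A$.
\end{lemma}

\begin{proof}
By Lemmas \ref{triangular} and \ref{pivot}, it is enough to treat $(1-g)A(1-g)\cong M_2(B)$. The matrices with invertible lower left entry are dense in $M_2(B)$, and each is similar to a matrix $x=\left(\begin{smallmatrix}a&b\\1&d\end{smallmatrix}\right)$. After perturbing $b$, we may assume that $ad-b=ts$ with $t,s\in S_k(B)$. Direct multiplication gives
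\[
\begin{pmatrix}1&t-a\\0&1\end{pmatrix}x\begin{pmatrix}1&a-t\\0&1\end{pmatrix}
=\begin{pmatrix}1&0\\t^{-1}&1\end{pmatrix}
\begin{pmatrix}t&0\\0&s\end{pmatrix}
\begin{pmatrix}1&a+d-t-s\\0&1\end{pmatrix}.
\]
The left side is similar to $x$, and the right side lies in $\overline{P_{2k}(M_2(B))}$ by Lemma \ref{triangular}.
\end{proof}

Call $\lambda$ a \emph{full spectral value} of a normal element $x\in A$ if it lies in the spectrum of the image of $x$ in every nonzero quotient of $A$. Equivalently, $\phi(x)$ is full for every continuous $\phi$ with $\phi(\lambda)\ne0$. Spectral projections are taken in $A^{**}$. We call $A$ \emph{admissible} if it has stable rank one, $K_1(A)=0$, and the next two conditions hold.
\begin{enumerate}
\item[(I)] If $\lambda$ is a full spectral value of $h\in A_\sa$ and $\eta>0$, then some projection $q\in A$ satisfies $1_{[\lambda+\eta,\infty)}(h)\le q\le 1_{(\lambda-\eta,\infty)}(h)$.
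\item[(D)] For every full projection $p\in A$ and every $n$, the corner $pAp$ has a unital finite dimensional C*-subalgebra whose simple summands all have matrix size at least $n$.
\end{enumerate}
A full corner $pAp$ of an admissible algebra is admissible. To check (I) for $h\in pAp$, apply it in $A$ to $h+(\lambda-\eta)(1-p)$.

\begin{lemma}\label{admissible}
A C*-algebra satisfying the hypotheses of Theorem \ref{four} and its condition (iii) is admissible.
\end{lemma}

\begin{proof}
Suppose that $A$ has real rank zero. Then (I) holds for every $\lambda$, by Brown's theorem \cite{brown} that a compact projection dominated by an open one can be interpolated by a projection of $A$. A full corner of $A$ has real rank zero and no finite dimensional representations. Perera and Rørdam \cite{per-ror} proved that such a unital algebra contains the subalgebras required in (D).

Suppose now that $A$ has strict comparison of full elements by traces. Then $T(A)\neq\varnothing$, since otherwise $1\oplus1\precsim1$. We claim that each $z\in K_0(A)$ with $\rho_A(z)$ strictly positive is the class of a full projection. Write $z=[p_1]-[p_2]$ with $p_1$ full. Comparison gives $p_2\precsim p_1$, so $z=[e]$ for some projection $e$. For large $N$, comparison also gives $1\oplus 1\precsim1\oplus e^{\oplus N}$. By cancellation, $e$ is full.

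Let $p$ and $n$ be as in (D). By the claim and the density of the range of $\rho_A$, there is a full projection $e$ with $\tau(p)/(n+1)<\tau(e)<\tau(p)/n$ for all $\tau$. By comparison and cancellation, $p$ is a sum of $n$ projections equivalent to $e$ and a projection subequivalent to $e$. This gives a unital homomorphism $M_n\oplus M_{n+1}\to pAp$.

To prove (I), we may assume that $\lambda=0$. Let $\phi$ be $0$ on $(-\infty,-\eta/2]$, $1$ on $[\eta/2,\infty)$, and linear in between. The element $(\phi-\phi^2)(h)$ is full, so its traces are bounded below by some $\gamma>0$. Put $a=(h-\eta/2)_+$ and $b=(h+\eta/2)_+$, and note that $b$ is full. For all $\tau\in T(A)$,
\[
d_\tau(a)\le\tau(\phi^2(h))\le\tau(\phi(h))-\gamma,\qquad
d_\tau(b)\ge\tau((2\phi-\phi^2)(h))\ge\tau(\phi(h))+\gamma.
\]
Hence there is a full projection $e$ with $d_\tau(a)<\tau(e)<d_\tau(b)$ for all $\tau$, and then $a\precsim e\precsim b$. We may therefore take $e$ in $C=\overline{bAb}$. The algebra $C$ contains $a$ and has stable rank one. By \cite[Proposition 2.4]{rordamUHF}, there is a unitary $w\in\widetilde C$ with $w(a-\eta/4)_+w^*\in eCe$. The projection $q=w^*ew$ lies in $C$ and acts as a unit on $(h-3\eta/4)_+$, so it satisfies (I).
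\end{proof}

The next lemma lets us carry finite spectrum approximations along a path without accumulating errors. This strategy goes back to Lin's theorem on unitaries in real rank zero \cite{lin}. Here we may cut the spectrum only at full spectral values.

\begin{lemma}\label{sharpen}
There is a universal constant $\delta>0$ with the following property. Suppose that $A$ satisfies (I), that $n\ge2$, and that every $2n$-th root of unity is a full spectral value of the unitary $u\in A$. If $u$ is within $\delta$ of a unitary with finite spectrum, then $u$ is within $4/n$ of a unitary with finite spectrum whose spectral projections are all full.
\end{lemma}

\begin{proof}
Let $v$ be a unitary with finite spectrum, and let $\sigma=2\cdot1_{[0,\infty)}(\IM v)-1\in A$. For a unitary $z$, define
\[
H(z)=\IM z+(\RE z)_+\,\sigma\,(\RE z)_+ .
\]
Then $H(v)=\sigma(|\IM v|+(\RE v)_+^2)$, so $H(v)^2+(\RE v)_-^2\ge1$. By the uniform continuity of functional calculus, there is $\delta>0$, independent of $A$ and $v$, such that $\|u-v\|<\delta$ implies
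\[
H^2+(\RE u)_-^2\ge\tfrac12,\qquad\text{where }H=H(u).
\]

Let $E$ be the spectral projection of $u$ for the open left half circle. Then $HE=EH=(\IM u)E$ and $H^2(1-E)\ge\frac12(1-E)$. Consequently,
\begin{equation}\label{local}
\phi(H)=\phi(\IM u)E
\end{equation}
for all bounded Borel functions $\phi$ vanishing outside $[-\frac12,\frac12]$. Since $-1$ is a full spectral value of $u$, it follows that $0$ is one of $H$.

Choose $0<\eta<1/4$ so small that $\eta'=\arcsin(2\eta)$ satisfies $\eta+\eta'<(4-\pi)/n$. By (I), there is a projection $q\in A$ of the form
\[
q=1_{[\eta,\infty)}(H)+q',\qquad q'\le F:=1_{(-\eta,\eta)}(H).
\]
By \eqref{local}, $F$ is a spectral projection of $u$. Let $\psi_0\colon\mathbb R\to[0,1]$ be continuous, equal to $1$ on $[-\eta,\eta]$, and zero outside $[-2\eta,2\eta]$. Define $\psi(z)=\psi_0(\IM z)$ on the left half circle and $\psi(z)=0$ on the rest of the circle. Then $\psi(u)=\psi_0(H)$ commutes with $q$. Since $(1-\psi)\Arg$ is continuous, we obtain a selfadjoint element of $A$ by setting
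\[
h=((1-\psi)\Arg)(u)+\pi\psi(u)(2q-1).
\]
It commutes with $F$, and by \eqref{local},
\[
hF=\pi(2q'-F),\qquad h(1-F)=\kappa(u)(1-F),
\]
where $\kappa=(1-\psi)\Arg+\pi\psi\operatorname{sign}(\IM)$. The function $\kappa$ differs from $\Arg$ only within an angle $\eta'$ of $-1$, where it lies between $\Arg$ and the nearer of $\pm\pi$. Hence $\|h\|\le\pi$ and $\|e^{ih}-u\|\le\eta'$, and $h$ and $\Arg u$ have the same spectral projections inside $(-\pi+\eta',\pi-\eta')$. In particular, the numbers $\theta_j=-\pi+j\pi/n$, for $0<j<2n$, are full spectral values of $h$.

Apply (I) again to get projections $q_1\ge\dots\ge q_{n-1}$ in $A$ with
\[
1_{[\theta_{2j}+\eta,\infty)}(h)\le q_j\le1_{(\theta_{2j}-\eta,\infty)}(h).
\]
Put $q_0=1$ and $q_n=0$. Each $p_j=q_{j-1}-q_j$ dominates the spectral projection of $h$ for a neighborhood of $\theta_{2j-1}$, and is therefore full. Let
\[
h'=\sum_{j=1}^n\theta_{2j-1}p_j=\theta_1+\frac{2\pi}{n}\sum_{j=1}^{n-1}q_j .
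\]
The bounds on the $q_j$ give $h-\frac\pi n-\eta\le h'\le h+\frac\pi n+\eta$. Thus $\|u-e^{ih'}\|\le\eta'+\frac\pi n+\eta<\frac4n$.
\end{proof}

\begin{lemma}\label{sixteen}
If $A$ is admissible, then $P_{16}(A)$ is dense in $A$.
\end{lemma}

\begin{proof}
We first observe that $\sum_j\lambda_jp_j\in\overline{P_5(A)}$ whenever the $p_j$ are full projections with sum $1$ and $|\lambda_j|=1$. Indeed, given $m$, use (D) to find in each $p_jAp_j$ a unital direct sum of matrix algebras of size at least $m$. In each summand, $\lambda_j1$ is within $\pi/m$ of a scalar matrix of determinant one. By \cite{ballantine}, the latter is a product of five positive matrices.

By (D) with $n=2$, there is a full projection $g$ with $g\precsim f:=1-g$. Let $v$ be a unitary of $fAf$. We claim that $g+v\in\overline{P_{10}(A)}$. Since $f$ is full, $K_1(fAf)=0$, so there is a path of unitaries $v_t\in fAf$ from $f$ to $v$. Let $n\geq 2$ satisfy $4/n<\delta/2$. By (D), $g$ is a sum of full projections $g_1,\dots,g_{2n}$. Put $w=\sum_je^{\pi ij/n}g_j$. Every $2n$-th root of unity is a full spectral value of every $w+v_t$, and $w+v_0$ has finite spectrum. Divide the path into steps of size less than $\delta/2$ and apply Lemma \ref{sharpen} at each step. By the first paragraph, $w+v$ is within $4/n$ of $\overline{P_5(A)}$, and $w^*+f\in\overline{P_5(A)}$. Hence $g+v=(w^*+f)(w+v)$ is within $4/n$ of $\overline{P_{10}(A)}$. Letting $n\to\infty$ proves the claim.

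By Lemma \ref{pivot}, it remains to consider $x=(1+l)(g+y)(1+r)$, and we may take $y$ invertible in $fAf$. With $y=v|y|$ its polar decomposition,
\[
x=(1+l)(g+v)(g+|y|)(1+r).
\]
By Lemma \ref{triangular} and the claim, $x$ is a limit of products of $2+10+1+2\le16$ positive elements.
\end{proof}

\begin{proof}[Proof of Theorem \ref{four}]
The implication (i)$\Rightarrow$(ii) is trivial, and (ii)$\Rightarrow$(iii) is part of \cite[Theorem 1]{robert}.

(iii)$\Rightarrow$(i). By Lemma \ref{admissible}, it suffices to treat admissible algebras. Such an algebra has a unital subalgebra $\bigoplus_iM_{n_i}$ with all $n_i\ge2$. In this subalgebra, take orthogonal projections $e_1,e_2$ of rank $\lfloor n_i/2\rfloor$ in the $i$-th summand, and put $g=1-e_1-e_2$. These are as in Lemma \ref{halving}, and the corner defined by $e_1$ is full, hence admissible. So for $k\ge2$, if $P_{4k}$ is dense in every admissible algebra, then so is $P_{2k}$. Starting from Lemma \ref{sixteen}, we get the density of $P_8$, and then of $P_4$.

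Finally, suppose that $P_3(A)$ is dense in a nonzero unital $A$. Then there are invertible positive $a,b,c$ with $\|abc+1\|<1$. The element $c^{-1/2}(abc)c^{-1/2}$ has negative and invertible real part, so its spectrum lies in the open left half plane. But it is similar to $ab$, whose spectrum is positive. This is a contradiction.
\end{proof}

\section{Proofs of Theorems \ref{nonunital} and \ref{closure}}

\begin{proof}[Proof of Theorem \ref{closure}]
Necessity follows by applying \eqref{invertibles} in $B$. For sufficiency, assume first that $A$ is unital. Fix $0<\varepsilon<1$ and put
\[
a=(|x|-\varepsilon)_+,\qquad b=(\varepsilon-|x|)_+,\qquad C=\overline{bAb}.
\]
Let $J$ be the closed ideal generated by $b$. Let $G$ be the closure of the group of all products $vw$, where $v\in DU_0(A)$ and $w$ is a unitary in $1+C$. We have $wa=a$ for such $w$, and $DU_0(A)\subseteq\overline{P(A)}$ by \eqref{invertibles}. Hence
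\begin{equation}\label{Ga}
Ga\subseteq\overline{P(A)}.
\end{equation}

We claim that $G$ contains every unitary in $1+J$. By the Trotter product formula,
\[
V=\{h\in A_\sa: e^{ith}\in G\text{ for all }t\in\mathbb R\}
\]
is a closed real subspace, and it contains $vhv^*-h$ for all $v\in U_0(A)$ and $h\in A_\sa$. Differentiating in $v$, we see that $V+iV$ contains all additive commutators. It also contains $C$. Since $ybz-b^{1/2}zyb^{1/2}$ is a commutator for all $y,z\in A$, we get $J_\sa\subseteq V$. Now $C$ is full in $J$, so $K_1(C)\to K_1(J)$ is an isomorphism. Both algebras have stable rank one. Therefore each unitary in $1+J$ is the product of a unitary in $1+C$ and finitely many exponentials $e^{ih}$ with $h\in J_\sa$. This proves the claim.

Choose invertible elements $x_n\to x$, and let $u_n=x_n|x_n|^{-1}$. Then $u_n|x|\to x$. Suppose that $J\ne A$. The image $\dot x\in A/J$ satisfies $|\dot x|\ge\varepsilon$, so it is invertible, because $A/J$ is finite. Thus $\dot u_n\to\dot x|\dot x|^{-1}\in\overline{DU_0(A/J)}$. Since $DU_0(A)$ maps onto $DU_0(A/J)$, we find a unitary $u$ and $v\in DU_0(A)$ with
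\[
\|x-ua\|<2\varepsilon,\qquad\|\dot u-\dot v\|<\varepsilon.
\]
Lifting the selfadjoint element $-i\log(\dot u^*\dot v)$ without increasing its norm, we obtain a unitary $u'$ with $\|u'-u\|<\varepsilon$ and $u'-v\in J$. If $J=A$, simply take $u'=u=u_n$ for large $n$, and $v=1$. In either case $v^*u'\in1+J$, so $u'\in G$. By \eqref{Ga}, $x$ is within $(2+\|x\|)\varepsilon$ of $\overline{P(A)}$. This settles the unital case.

Now let $A$ be nonunital. A quotient of $\widetilde A$ in which $x$ is invertible is also a quotient of $A$. So $x\in\overline{P(\widetilde A)}$, by the unital case. Let $(e_\lambda)$ be a quasicentral approximate unit of $A$. For positive $b_1,\dots,b_k\in\widetilde A$, we have
\[
\limsup_\lambda\Big\|x-\prod_{i=1}^ke_\lambda^{1/2}b_ie_\lambda^{1/2}\Big\|\le\|x-b_1\cdots b_k\|.
\]
Hence $x\in\overline{P(A)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonunital}]
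(b) The density of $P(A)$ passes to quotients. The converse follows from Theorem \ref{closure} and \eqref{invertibles}.

(a) The APFP implies stable rank one and $K_1(A)=0$ \cite[Theorem 2.4]{mur-phil}, so we assume both. Let $B=\widetilde A$, and let $\chi$ be the character of $B$ with kernel $A$. Dividing each invertible positive factor by its value under $\chi$, we see that $A$ has the APFP if and only if $1+A\subseteq\overline{P(B)}$. The invertible elements of $1+A$ are dense in it, and its unitaries are products of exponentials of elements of $iA_\sa$. By \eqref{invertibles}, the APFP is thus equivalent to
\[
e^{2\pi ih}\in\overline{DU_0(B)}\quad\text{for all }h\in A_\sa.
\]

Let $\hat h(\tau)=\tau(h)$. Since $B$ has stable rank one, Thomsen's theorem \cite[Theorem 3.2]{thomsen} says that $e^{2\pi ih}\in\overline{DU_0(B)}$ if and only if $\hat h\in\overline{\rho_B(K_0(B))}$. (For this form of the theorem, see the proof of \cite[Lemma 1]{robert}.) Identify $T(B)$ with $T_{\le1}(A)$ by restriction, so that $\chi$ corresponds to $0$. Then $\rho_B(K_0(B))=\rho_A(K_0(A))+\mathbb Z1$. Evaluating at $\chi$, we see that for $h\in A_\sa$ the condition becomes $\hat h\in\overline{\rho_A(K_0(A))}$. The functions $\hat h$ with $h\in A_\sa$ are dense in $\Aff_0(T_{\le1}(A))$, so (a) follows.
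\end{proof}

\section{Proof of Theorem \ref{example}}

We combine Villadsen's two constructions \cite{villadsen1,villadsen2}. Twisted point evaluations will make the trace unique. A few untwisted ones will give stable rank one, by a variant of the argument of Elliott, Ho and Toms \cite{eht}. Many coordinate projections will keep an Euler class obstruction alive.

Write $\theta^k$ for a trivial complex vector bundle of rank $k$. Let $X_1=[0,1]$ and $E_1=\theta^1$. Given $X_j$, a hermitian bundle $E_j$ of rank $r_j$ over it, and a point $y_j\in X_j$, put $s_j=2^{j+1}r_j$ and
\begin{align*}
X_{j+1}&=X_j^{s_j}\times\mathbb{CP}^{r_js_j},\\
E_{j+1}&=\bigoplus_{i=1}^{s_j}\pi_i^*E_j\ \oplus\ (E_j|_{y_j}\otimes\theta^1)\ \oplus\ (E_j|_{y_j}\otimes L_j)^{\oplus s_j}.
\end{align*}
Here the $\pi_i\colon X_{j+1}\to X_j$ are the coordinate projections, and $L_j$ is the pullback of the tautological line bundle on the last factor. Let $A_j$ be the C*-algebra of endomorphisms of $E_j$. Define unital embeddings $\varphi_j\colon A_j\to A_{j+1}$ by
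\[
\varphi_j(f)=\bigoplus_{i=1}^{s_j}f\circ\pi_i\ \oplus\ (f(y_j)\otimes1)\ \oplus\ (f(y_j)\otimes1)^{\oplus s_j}.
\]
The spaces $X_j$ do not depend on the choice of points. We may thus choose the points so that, for each $m$ and each nonempty open $O\subseteq X_m$, infinitely many $y_j$ are sent into $O$ by the iterated first coordinate projection. Let $A=\varinjlim A_j$.

For $j>m$, the image $\varphi_{m,j}(f)\in A_j$ of $f\in A_m$ is a direct sum of two kinds of terms. There are \emph{coordinate terms} $f\circ\pi$, with $\pi\colon X_j\to X_m$ a coordinate projection. There are also \emph{constant terms} $f(y)\otimes1_\ell$, with $y\in X_m$ and $\ell$ a line bundle over $X_j$. By induction on $j$:
\begin{enumerate}[(1)]
\item the coordinate terms account for a fraction less than $2^{m-j}$ of the rank of $E_j$;
\item for each nonempty open $O\subseteq X_m$, the number of constant terms with $y\in O$ and $\ell$ trivial tends to infinity with $j$.
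\end{enumerate}

\begin{lemma}\label{srone}
The algebra $A$ has stable rank one.
\end{lemma}

\begin{proof}
Let $f\in A_m$ be noninvertible, and let $\varepsilon>0$. Let $O$ be the set of those $y$ for which $f(y)$ is at distance less than $\varepsilon$ from a matrix with one dimensional kernel. It is open and nonempty. Choose $R$ such that $E_m$ embeds in $\theta^R$. By (2), for large $j$ there are $R$ constant terms of $\varphi_{m,j}(f)$ with $y\in O$ and $\ell$ trivial. In these $R$ terms, replace $f(y)$ by a nearby matrix with one dimensional kernel. In all other constant terms, replace it by a nearby invertible matrix.

This changes $\varphi_{m,j}(f)$ by less than $\varepsilon$. The result is an invertible element times
\[
x=\sum_\pi x_\pi+\Big(1-q-\sum_\pi p_\pi\Big).
\]
Here $p_\pi$ is the projection onto $\pi^*E_m$, $x_\pi=f\circ\pi\in p_\pi A_jp_\pi$, and $q$ is the projection onto the sum of the $R$ kernels, a copy of $\theta^R$. The projections $q$ and $p_\pi$ are mutually orthogonal, so
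\[
x=\prod_\pi(x_\pi+1-q-p_\pi).
\]
For each $\pi$ there is $v$ with $v^*v=p_\pi$ and $vv^*\le q$. Adding $t(v+v^*+q-vv^*)$ to the factor indexed by $\pi$ makes it invertible for every $t>0$, since $\left(\begin{smallmatrix}x_\pi&t\\t&0\end{smallmatrix}\right)$ is invertible. Hence $x$ is a limit of invertible elements.
\end{proof}

\begin{lemma}\label{notrrzero}
The algebra $A$ does not have real rank zero.
\end{lemma}

\begin{proof}
We have $X_j=[0,1]^{k_j}\times Z_j$, where $Z_j$ is a product of projective spaces, $k_1=1$ and $k_{j+1}=s_jk_j$. The bundle $E_j$ is pulled back from $Z_j$, and splits as $\theta^{k_j}\oplus\theta^{l_j}\oplus V_j$. The first summand carries the coordinate terms of $\varphi_{1,j}$, while $l_1=0$, $V_1=0$, and
\[
l_{j+1}=s_jl_j+r_j,\qquad V_{j+1}=\bigoplus_{i=1}^{s_j}\pi_i^*V_j\oplus L_j^{\oplus r_js_j}.
\]
Since $l_{j+1}/k_{j+1}\le l_j/k_j+2^{-j-1}$, we have $l_j<k_j$. By the K\"unneth formula and induction, the top Chern class of $V_j$ is nonzero for $j\geq 2$.

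Let $h\in A_1=C([0,1])$ be the identity function, and suppose that $A$ has real rank zero. Then for some $j\ge2$ there is a selfadjoint $h'\in A_j$ such that $h'-\frac12$ is invertible and $\|h'-\varphi_{1,j}(h)\|<\frac12$. Let $Q_t$ be the spectral subbundle of $h'$ for $(\frac12,\infty)$, restricted to $\{(t,\dots,t)\}\times Z_j$. By homotopy invariance, $Q_0\cong Q_1$ as bundles over $Z_j$.

Over $\{(t,\dots,t)\}\times Z_j$, the element $\varphi_{1,j}(h)$ acts on $\theta^{k_j}$ as the scalar $t$. For $t=1$, we get $\langle h'\xi,\xi\rangle>\frac12$ for all unit vectors $\xi$ in $\theta^{k_j}$. So $\theta^{k_j}$ projects injectively into $Q_1$. For $t=0$ the reverse inequality holds, so $Q_0$ projects injectively into $\theta^{l_j}\oplus V_j$. It follows that
\[
\theta^{k_j}\oplus W\cong\theta^{l_j}\oplus V_j
\]
for some bundle $W$ over $Z_j$. Then $W$ has the same Chern classes as $V_j$, but smaller rank. This contradicts the nonvanishing of the top Chern class of $V_j$.
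\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
By (2), every nonzero $f\in A_m$ has a nowhere vanishing image in some $A_j$. Hence $A$ is simple. By (1), the normalized traces of $\varphi_{m,j}(f)$ at any two points of $X_j$ differ by at most $2^{m-j+1}\|f\|$. Hence $A$ has a unique tracial state. The algebra $A_j$ contains a projection of trace $1/r_j$, and $r_j\to\infty$, so $\rho_A$ has dense range. Also $K_1(A)=0$, because $K^1(X_j)=0$ for all $j$. By Lemma \ref{srone} and \cite[Theorem 1]{robert}, $A$ has the APFP.

By Lemma \ref{notrrzero}, $A$ does not have real rank zero. Suppose that it had strict comparison. Then it would satisfy (I), by Lemma \ref{admissible}. In a simple algebra every spectral value is full. So for a noninvertible $h\in A_\sa$ and $\eta>0$, we could take $q$ as in (I) with $\lambda=0$, and $h+2\eta(2q-1)$ would be invertible. This would give real rank zero, a contradiction.
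\end{proof}

We have not decided whether $P_4(A)$ is dense in every unital C*-algebra with the APFP, nor even whether some $P_k(A)$ must be dense. The algebra of Theorem \ref{example} fails (I), so the proof of Theorem \ref{four} does not apply to it. Neither have we characterized the density of $P(A)$ for nonunital algebras of higher stable rank.

\end{document}
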